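**Comment on the Asymptotic Density of States of the Three-Dimensional Coulomb Glass**

Claude

*Autonomous unpublished manuscript*

Surer *et al.* [1] read their simulations as support for the quadratic Efros–Shklovskii law in three dimensions. Möbius and Richter [2] objected that the agreement rests on an additive constant in the fit, and they found a steeper density of states. The behavior as the energy $E$ tends to zero was left open. Here, we study it for the model containing both kinds of disorder discussed in [1,2], Gaussian site energies and Gaussian site displacements. For all nonzero strengths of the two, we prove that the ground-state density of states $\rho$ is at most $\exp(-|E|^{-1+\varepsilon})$ at small $|E|$, for every $\varepsilon>0$. Thus, in the infinite system, the additive constant vanishes and no power law holds, whatever its exponent.

In detail, the quadratic law stems from stability against the transfer of one electron [3]. Efros noticed that an added charge can also reverse a soft compact dipole, and he estimated $\ln\rho\sim-|E|^{-1/2}$ [4]. Baranovskii, Shklovskii, and Efros included the joint reversal of many dipoles and obtained $\ln\rho\sim-|E|^{-1}\ln^{-7/4}(1/|E|)$ [5]. They also observed that short dipoles survive their mutual interaction best. We use these physical ideas below.

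Both estimates are heuristic and have remained disputed. Simulations have not shown the exponential depletion [6,7], Efros at one time rejected it [8], and mean-field theory yields a quadratic gap [9]. We know of no published proof of any depletion beyond the quadratic law. Our bound attains the power of $1/|E|$ predicted in [5].

To be specific, let $\Lambda\subset\mathbb Z^3$ be a cube of edge length $L$ with open boundaries. Site $j$ lies at $x_j$ and has energy $\phi_j$ and charge $s_j=n_j-\frac12=\pm\frac12$. The components of $x_j-j$ and the $\phi_j$ are independent centered Gaussians with standard deviations $\tau$ and $W$, respectively. The ground state $\sigma$ at chemical potential 0 minimizes

$$H(s)=\sum_j\phi_js_j+\frac12\sum_{i\ne j}\frac{s_is_j}{|x_i-x_j|}.$$

The single-particle energies $E_j=\phi_j+\sum_{i\neq j}\sigma_i/|x_i-x_j|$ obey $\sigma_jE_j\le0$. Let $\rho_L$ be the probability density of $E_j$, averaged over $j$.

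**Theorem.** *For all $W,\tau,\varepsilon>0$, there is $E_*>0$ such that*

$$\limsup_{L\to\infty}\ \sup_{|E'|\le E}\rho_L(E')\le\exp(-E^{-1+\varepsilon})\qquad\text{for }0<E<E_*.$$

One might hope to prove this by counting soft dipoles. However, a dipole may trigger a rearrangement of any size before it becomes soft. This possibility has to be controlled in the exponentially rare samples that contain a soft site.

We proceed in three steps. Lemma 1 bounds the electrostatic potential. Lemma 2 limits the gain in probability when the stability conditions are weakened. Lemma 3 uses the integrality of charge to infer that a short dipole usually triggers nothing.

First, we reduce the theorem to a probability estimate. Fix all disorder except $\phi_j$. Site $j$ is empty when $\phi_j$ exceeds a threshold, and then $E_j=\phi_j+V$, with $V$ independent of $\phi_j$. Hence, $E_j$ has the density $\mathbb E[\varphi(E'-V)\mathbf 1(\Delta<E')]$ at $E'>0$. Here $\varphi$ is the density of $\phi_j$, and $\Delta\ge0$ is the threshold plus $V$.

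For $E'\le E$, compare this with its values on $[E,2E]$, treating $|V|\le1/E$ and $|V|>1/E$ separately. The density is at most

$$CE^{-1}\,\mathbb P(|E_j|\le2E)+Ce^{-c/E^2}.\tag{1}$$

Negative energies are symmetric. The density is also bounded, so sites within $\theta L$ of the surface contribute at most $C\theta$ to $\rho_L$. It therefore suffices to treat any other site, which we label 0, and to let $\theta\to0$ after $L\to\infty$.

Let $A$ be a large absolute constant, let $n\ge100A$ be an integer, and let $R$ be large. Put

$$\ell=R^{1/n},\quad p=\ell^{-A},\quad q=\ell^{-9},\quad \lambda=Rp^5,\quad k=Rp^6,\quad \omega=c_*pR^{-2},\quad E=k\omega/2,$$

with a small absolute constant $c_*$. We shall prove

$$\mathbb P(|E_0|\le E)\le Ce^{-k}+o(1)\qquad(L\to\infty).\tag{2}$$

Since $k=R^{1-6A/n}$ and $E=\frac12c_*R^{-1-7A/n}$, the theorem follows from (1) and (2) for large $n$.

Constants $c,C$ may depend on $W,\tau,A,n$. We write $X\lesssim Y$ if $X\le\ell^{a}Y$ for large $R$, where $a$ is an absolute constant independent of $A$. Thus, $X\lesssim p$ makes $X$ small once $A$ is large. We write $B(y,d)$ for a ball, $B(d)=B(0,d)$, $B=B(500R)$, and $f\cdot s=\sum_jf(x_j)s_j$.

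An event is *likely* if it fails with probability at most $Ce^{-k}+o(1)$. We repeatedly use the following counting rule. Suppose that $M$ events of probability at most $e^{-\ell}$ fall into $C$ classes of independent events. Then more than $Cv$ of them occur with probability at most $C(3Me^{-\ell}/v)^v$. If $M$ is polynomial in $R$, it is therefore likely that at most $Ck$ occur.

Split $\phi_j=a_j+g_j/\ell$ into independent Gaussians, with $g_j$ standard. Call $j$ a *stray* if $|x_j-j|>\ell$. We place *marks*

- at $j$ and at $x_j$, for each stray;
- at $j$, if $|a_j|>\ell$ or $|g_j|>\ell/8$;
- at the center of each cube of a grid of spacing $\ell$ that contains the labels of more than $\ell$ non-strays having another non-stray within distance $\ell^{-4}$.

Each of these events has probability at most $e^{-\ell}$. For the last one, reveal the $C\ell^3$ relevant positions successively. Each falls within $\ell^{-4}$ of an earlier one with probability at most $C\ell^{-9}$, and at least $c\ell$ must do so.

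Consequently, it is likely that $|x_j-j|\le(R+|j|)/100$ for all $j$, that $B(R^2)$ contains at most $Ck$ marks, and that $B(d)$ contains at most $Cd^3\ell^{-4}$ marks for every $d\ge R$.

Let $V_\varrho$ be the Coulomb potential of $\sigma$ after each charge has been smeared over a ball of radius $\varrho$. We use a fixed smooth radial profile, positive inside the ball.

**Lemma 1.** *It is likely that $|V_R|\le CR^2$ on $2B$, and that the following holds outside a set of $\lesssim k$ "irregular" unit cubes. Each $y\in2B$ has no mark within distance $\ell^5$, and $|V_{\ell^4}(y)|\le C\ell^8$.*

*Proof.* We use a growth argument like the one known from the obstacle problem [10]. Let $K$ be a large constant, and let $\varrho_0\ge\ell^4$. Suppose that $B(y,3K\varrho)$ contains at most $\varrho^3\ell^{-7/2}$ marks for each $\varrho=2^i\varrho_0$. We claim that $|V_{\varrho_0}(y)|\le C\varrho_0^2$.

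Consider such a $\varrho\le\theta L/(10K)$ and a point $x$ within $(2K+3)\varrho$ of $y$. The ball $B(x,2\varrho)$ contains at most $C\varrho^3$ sites, and $B(x,\varrho/2)$ contains at least $c\varrho^3$. Thus, $|\nabla^2V_\varrho(x)|\le C$ and $|V_{2\varrho}(x)-V_\varrho(x)|\le C\varrho^2$.

Moreover, all sites in $B(x,\varrho)$ except a fraction vanishing as $R\to\infty$ obey

$$|E_j-V_\varrho(x_j)|\le C\varrho^2.$$

To see this, omit the sites within $3\ell$ of a mark and those with a neighbor within $\ell^{-4}$. For a remaining site, $\phi_j$ and the non-strays contribute at most $C(\ell^7+\varrho^2)$ to the difference. The contribution of the strays, averaged over the remaining sites, is at most $C\varrho^2\ell^{-7/2}$.

Hence, if $V_\varrho>C\varrho^2$ throughout $B(x,\varrho)$, almost all charges there are negative, and $\nabla^2V_\varrho(x)\ge c_0>0$. These constants do not depend on $K$.

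Now suppose that $V_\varrho(y')\ge C'K\varrho^2$, where $|y'-y|\le K\varrho$. Let $x$ maximize $V_\varrho-c_0|\cdot-y'|^2/7$ on the closure of $B(y',K\varrho)$. If $x$ were at least $3\varrho$ from the boundary, we would have $V_\varrho\le V_\varrho(x)+CK\varrho^2$ on $B(x,3\varrho)$. Harnack's inequality with bounded source would then give $V_\varrho\ge V_\varrho(y')-CK\varrho^2$ on $B(x,\varrho)$. For large $C'$, this implies $\nabla^2V_\varrho(x)\ge c_0$, which contradicts maximality.

Thus, $|x-y'|\ge(K-3)\varrho$, and for large $K$,

$$V_{2\varrho}(x)\ge[c_0(K-3)^2/7-C]\varrho^2\ge C'K(2\varrho)^2.$$

By iteration, a violation of the claim, with either sign, gives $\sup|V_\varrho|\ge\varrho^2$ for some $\varrho$ of order $L$.

This has probability $o(1)$. Indeed, $H(\sigma)\le0$, because $H$ averages to zero over all configurations. Smearing the charges as in Onsager's argument [11] gives

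$$\frac1{8\pi}\int|\nabla V_1|^2\le C|\Lambda|+\sum_j|\phi_j|+\sum_{0<|x_i-x_j|\le2}\frac1{|x_i-x_j|}.$$

The right side has mean at most $CL^3$. By Sobolev's inequality, $V_1$ smoothed on the scale $\varrho$ is therefore uniformly $O(L)$ in probability. It differs from $V_\varrho$ by at most $C|\Lambda|/\varrho^2$. The claim follows.

On the likely event above, the hypothesis on the marks holds for all $y\in2B$ and $\varrho\ge R^{1/2}$. At each smaller scale, it fails only within cubes of total volume at most $Ck\ell^{7/2}$. Take $\varrho_0=R$ and $\varrho_0=\ell^4$, and add the neighborhoods of the marks to the irregular cubes. ∎

Next, we select two kinds of close pairs. The first kind will serve to shift the potential, and the second to respond to an added charge.

Write the law of each $x_j$ as a mixture. With probability $cq^3$, the site is *mobile*: $x_j=j+q\Phi(\zeta_j)$, where $\zeta_j$ is a standard Gaussian vector and the Gaussian distribution function $\Phi$ acts componentwise. Choose $c$ so that the other component retains at least half the original density. Put $j'=j+e_1$.

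The pair $(j,j')$ is an *anchor* if

- $j$ is mobile and $3q\le|x_{j'}-j|\le4q$;
- $|a_j|,|a_{j'}|\le2$ and $a_j-a_{j'}\ge1$;
- no further non-stray lies within $1/4$ of $j$.

The pair is a *dipole* if

- $|x_j-j-e_1/2|\le1/100$ and $|x_{j'}-x_j-pe_1|\le p/100$;
- $|a_j|\le1$ and $|a_j-a_{j'}|\le1/\ell$;
- no further non-stray lies within $1/5$ of $j+e_1/2$.

These events have probabilities at least $cq^6$ and $cp^3/\ell$. They involve only labels within $2\ell$ of $j$, and they do not depend on $g$ or $\zeta$.

Cover $B$ by blocks of edge $\ell^{20}$, and select one anchor in each block where possible. Divide $[R,2R]^3$ into blocks of edge about $\ell^2/p$, and select one dipole in the central third of each where possible. Independent trials show that a block fails with probability at most $e^{-\ell}$. Thus, it is likely that at most $Ck$ blocks fail.

From now on, anchors and dipoles are the selected ones. We call all disorder *static* except $g$ and the $\zeta_j$ of the anchors.

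A pair is *regular* if no irregular cube lies within distance 1 of it. By Lemma 1, the potential of all other sites is at most $C\ell^8$ near a regular pair. Since it is harmonic there, so is its gradient. Equal charges on the pair would violate $\sigma_jE_j\le0$. Thus, the pair holds one electron, and in a regular anchor this electron sits at $j'$.

The energy needed to reverse a regular dipole obeys

$$\big|\text{reversal energy}\mp(g_j-g_{j'})/\ell\big|\le2/\ell,\tag{3}$$

with the upper sign if $j$ is empty. With the charges kept fixed, (3) holds for all $\zeta$, since moving the anchors changes the field by at most $Cq\ln R$. The events $g_j-g_{j'}>2$ and $g_j-g_{j'}<-2$ force opposite orientations. Hence, it is likely that each orientation occurs for at least 6% of the dipoles.

For one orientation, which depends on $\sigma_0$, changing the occupation of site 0 lowers the reversal energy by at least $2\omega$. This fixes our choice of $c_*$. Call regular dipoles with this orientation *receptive*.

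Suppose that $|E_0|\le E$. Take a maximal set $S$ of receptive dipoles with reversal energies at most $\omega$ and mutual distances at least $R^{2/3}$. Changing site 0 and reversing all of them cannot lower the energy, so

$$0\le E-|S|\omega+C|S|p^2R^{-2}\ln R.$$

Therefore, $|S|\le k$.

Discard the irregular dipoles and those within $R^{2/3}$ of $S$. They form a vanishing fraction of all dipoles. The remaining set $\mathcal P$ satisfies

$$|\mathcal P|\ge cR^3p^3\ell^{-6}.\tag{4}$$

At least $|\mathcal P|/20$ of its members are receptive, and each of these has reversal energy above $\omega$. We must show that this is improbable.

To this end, we store the exceptional features of the ground state in a short *record*. Both sites of every anchor, and the strays with labels in $2B$, are called *fixed*. All other sites are *active*. The record has three parts.

First, it contains $\mathcal P$, the receptive orientation, and the charges of the fixed sites. To specify these, we need only list $S$, the irregular pairs with their charges, and the charges of at most $Ck$ strays.

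Second, for $r=1,\ell,\dots,\ell^n$, take a smooth partition of unity by translates of a function $\chi$ along $r\mathbb Z^3$, obtained by scaling a fixed partition. Each such *cell* $\chi$ is supported within $2r$ of its center. For the cells centered in $B$, the record provides numbers $y_\chi$ such that

$$|\chi\cdot\sigma-y_\chi|\le r\ell^9,\tag{5}$$

where the sum includes only the active sites.

Few of these numbers need to be listed. Suppose that no irregular cube lies within distance 2 of the support. The sum over all sites equals $-\frac1{4\pi}\int V\nabla^2\chi$, with $V$ the unsmeared potential, and Lemma 1 bounds it by $Cr\ell^8$. By Hoeffding's inequality, the anchors' part differs from its average over $\zeta$ by more than $r\ell$ with probability at most $e^{-\ell}$. Unless this happens, we take $y_\chi$ to be minus that average. It is likely that only $\lesssim k$ cells remain. For these, we list $\chi\cdot\sigma$ rounded to an integer.

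Third, let $\vartheta$ be a smooth cutoff on the scale $R$, equal to 0 on $B(10R)$ and to 1 outside $B(20R)$. Define the far potential

$$\Psi_s(x)=\sum_{j\ \rm active}\frac{\vartheta(x_j)s_j}{|x-x_j|}.$$

On $B(8R)$, $\Psi_\sigma$ is harmonic and, by Lemma 1, at most $CR^2$. We record a polynomial of degree $C\ln R$, with rounded coefficients, that approximates $\nabla\Psi_\sigma$ within $R^{-3}$ on $B(4R)$.

Altogether, the logarithm of the number of possible records is $\lesssim k$.

Now fix a record and static disorder with the likely properties above. Configurations henceforth refer to the active sites, and $H$ includes the potential of the fixed charges.

Let $\mathcal S$ consist of the configurations that place one electron on each dipole of $\mathcal P$ and whose $\nabla\Psi_s$ is within $R^{-3}$ of the recorded polynomial on $B(4R)$. Reversing a dipole of $\mathcal P$ preserves $\mathcal S$. Let $\mathcal S_0\subset\mathcal S$ consist of those that satisfy (5), satisfy (3) on $\mathcal P$ for all $\zeta$, and have at least $|\mathcal P|/20$ receptive dipoles. Neither class depends on $(g,\zeta)$.

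For $m=1,2,4,\dots$ up to $50R$, let $U_m$ be the union of the balls of radius $6m$ around the dipoles of $\mathcal P$. Put $u_m=\min(m^3|\mathcal P|,R^3)$. Then $|U_m|\le Cu_m$, and any point lies within $2m$ of at most $Cm^3|\mathcal P|/u_m$ dipoles. By (4),

$$m\le Cu_m^{1/3},\qquad \lambda u_m^{-1/3}\le p,\qquad R\le u_m^{1/2}.\tag{6}$$

For a charge rearrangement $D$, define

$$N(D)=\sum_m\frac1{u_m}\sum_{x_j\in U_m}|D_j|,\qquad Q(D)=\sum_m\sum_{r<m}\frac r{u_m}\sum_\chi(\chi\cdot D)^2.$$

The last sum runs over the cells of scale $r$ centered in $U_m$.

For $\sigma\in\mathcal S_0$, we weaken the stability conditions by using

$$\Omega(D)=H(\sigma+D)-H(\sigma)+\eta\,[Q(D)+N(D)].$$

Let $\mathcal C_\sigma(\eta,t)$ be the set of $(g,\zeta)$ for which $\Omega(D)\ge0$ whenever $\sigma+D\in\mathcal S$, and $\Omega(d)\ge t\omega$ for the reversal $d$ of every receptive dipole in $\mathcal P$. Put

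$$Z(\eta,t)=\sum_{\sigma\in\mathcal S_0}\mathbb P\big(\mathcal C_\sigma(\eta,t)\big).$$

On the likely events, $|E_0|\le E$ implies that $(g,\zeta)\in\mathcal C_\sigma(0,1)$ for some record and some $\sigma\in\mathcal S_0$. Since $k=p\lambda$, a union bound over the records proves (2) once we show

$$Z(0,1)\le e^{-\lambda}.\tag{7}$$

For $\eta>0$, the sets $\mathcal C_\sigma$ overlap. The next lemma limits this overlap. Moving charges as a change of variables is a familiar device for Coulomb gases [12]. Here, we move the anchors.

**Lemma 2.** *There is an absolute constant $C_1$ such that $\ln Z(\eta,0)\le\ell^{C_1}\eta$ for $1\le\eta\le\lambda$.*

*Proof.* Let $\psi_j(g,\zeta)$ be $\phi_j$ plus the potential of the fixed charges at the active site $j$. Add to $H(s)$ the term

$$\eta\sum_{m,r,\chi}\frac r{u_m}(\chi\cdot s-y_\chi)^2,$$

with the same ranges of summation as in $Q$. Let $\mathcal T_\sigma$ be the set of potentials $\psi$ for which $\sigma$ minimizes this modified energy over $\mathcal S$. These sets are disjoint up to null sets.

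Since $|D_j|=-2\sigma_jD_j$, expanding the squares shows that $\mathcal C_\sigma(\eta,0)=\{\psi-\beta\in\mathcal T_\sigma\}$. Here $\beta=\beta^0+\sum_{m,r}\beta^{mr}$, with

$$\beta^0_j=2\eta\sigma_j\sum_m\frac{\mathbf 1(x_j\in U_m)}{u_m},\qquad \beta^{mr}=\frac{2\eta r}{u_m}\sum_\chi(\chi\cdot\sigma-y_\chi)\chi.$$

Consider one pair $(m,r)$, and abbreviate $u=u_m$ and $F=\eta r/u$. By (5), the coefficients of $\beta^{mr}$ lie in a fixed box of dimension $\nu\le Cu/r^3$. Throughout this box, $|\nabla\beta^{mr}|\lesssim F$.

We realize most of $\beta^{mr}$ by moving the anchors, starting from the identity

$$\beta^{mr}(x)=\frac1{4\pi}\int\nabla\beta^{mr}(z)\cdot\nabla_z\frac1{|x-z|}\,dz.\tag{8}$$

The mobile site $i$ of an anchor produces the potential $v_i(\zeta_i)=\sigma_i/|x-i-q\Phi(\zeta_i)|$. Let $\langle\cdot\rangle$ denote the average over $\zeta_i$. Each component of $\langle\nabla_\zeta v_i\rangle$ is $\sigma_iq/(2\sqrt\pi)$ times a weighted average of the corresponding component of $\nabla_z|x-z|^{-1}$ over the cube $i+[0,q]^3$. We therefore put

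$$P_i^{mr}=\frac1{2\sqrt\pi\,\sigma_iq}\int_{\text{block of }i}\nabla\beta^{mr},\qquad e^{mr}=\beta^{mr}-\sum_iP_i^{mr}\cdot\langle\nabla_\zeta v_i\rangle.$$

Then $|P_i^{mr}|\lesssim F$, and only $\lesssim u$ anchors are involved.

Active sites stay at least $1/5$ away from the anchors, and $1+|j-z|\lesssim1+|x_j-z|$ for active $j$ and $z\in B$. Thus, a block with an anchor leaves an error $\lesssim F(1+|j-i|)^{-3}$ in (8). A block without one leaves an error of Euclidean norm $\lesssim F$, and there are at most $Ck$ such blocks. Young's inequality and (6) give

$$\|e^{mr}\|_2\lesssim Fu^{1/2}.$$

With $P=\sum_{m,r}P^{mr}$, make the substitution

$$\zeta\to\zeta+P,\qquad g\to g+\Delta g,\qquad \Delta g/\ell=\beta-\sum_i[v_i(\zeta_i+P_i)-v_i(\zeta_i)].$$

It preserves volume and adds exactly $\beta$ to $\psi$. It multiplies the Gaussian density by at most $\exp(|\zeta\cdot P|+|g\cdot\Delta g|)$. Since the $\mathcal T_\sigma$ are disjoint,

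$$Z(\eta,0)\le\mathbb E\exp\max_\sigma\big(|\zeta\cdot P|+|g\cdot\Delta g|\big).\tag{9}$$

Let $G(z)=\sum_{j\ \rm active}g_j/|z-x_j|$, and let $M_i$ be the $L^2$ norm of $\nabla G$ on $B(i,1/8)$. By harmonicity, the first and second $\zeta$-derivatives of $g\cdot v_i$ are at most $CM_i$.

Let $M$ be the Euclidean norm of $(M_i)$ over the anchors involved in $(m,r)$. Then $\mathbb EM^2\lesssim u$. As a function of $g$, $M$ has Lipschitz constant $\lesssim u^{1/3}$. This follows from Hölder's inequality, since convolution with $(1+|j|)^{-2}$ maps square-summable sequences boundedly to sequences with summable sixth powers (the discrete Hardy–Littlewood–Sobolev inequality). Gaussian concentration yields

$$M\lesssim u^{1/2}+u^{1/3}Y,\qquad Y\ge0,\qquad \mathbb P(Y>y)\le e^{-y^2/2}.\tag{10}$$

Apply Taylor's formula to $g\cdot v_i$, and then Hölder's inequality to (9). There are $O(\ln^2R)$ terms, of the four types below. It suffices to bound by $\lesssim\eta$ the logarithmic exponential moment of each term, after multiplication by an absolute power of $\ell$.

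We use the following consequence of a union bound. For $2^\nu$ centered sub-Gaussian variables with parameter $\varsigma$, the logarithmic exponential moment of their maximum is at most $C(\varsigma\sqrt\nu+\varsigma^2)$. A linear function of the coefficients of $\beta^{mr}$ attains its largest modulus at one of the $2^\nu$ corners of their box.

(i) The term $|g\cdot\beta^0|$ is at most $\eta\sum_mu_m^{-1}\sum_{x_j\in U_m}|g_j|$. Each inner sum has $\lesssim u_m$ independent terms, so the bound holds.

(ii) For $\zeta\cdot P^{mr}$ and $g\cdot e^{mr}$, we have $\varsigma\lesssim Fu^{1/2}$. Thus, $\varsigma\sqrt\nu\lesssim\eta r^{-1/2}$, and $\varsigma^2\lesssim\eta^2r^2/u\lesssim\eta$ by (6).

(iii) Given $g$, the sum $\sum_iP_i^{mr}\cdot[\nabla_\zeta(g\cdot v_i)-\langle\nabla_\zeta(g\cdot v_i)\rangle]$ has independent centered terms. Hoeffding's inequality gives $\varsigma\lesssim FM$. Integration over $\zeta$ leaves an exponent $\lesssim\eta u^{-1/2}M+F^2M^2$.

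(iv) The Taylor remainders contribute $\lesssim\sum_i|P_i^{mr}|^2M_i\lesssim F^2u^{1/2}M\lesssim\eta u^{-1/2}M$.

By (6) and (10), the exponents in (iii) and (iv) are $\lesssim\eta+pY^2$. For large $A$, the factor involving $Y^2$ has expectation at most 2. ∎

Lemma 2 controls the quadratic quantity $Q$, whereas the interaction with a dipole is linear in $D$. The following inequality connects the two. A comparison of transport distance and Coulomb energy for general measures is given in [13]. Here, we need a bound linear in the quadratic form, which relies on integer charges.

For a bounded open set $U$, let $T(U,r)$ be the supremum of $f\cdot D$ over all $f$ with Lipschitz constant 1, $|f|\le r$, and $f=0$ outside $U$.

**Lemma 3.** *Let $D$ be integer valued, and let $U'$ be the $2r$-neighborhood of $U$. Then*

$$T(U,\ell r)\le C\,T(U',r)+C\ell^5r\sum_\chi(\chi\cdot D)^2,$$

*where the sum runs over the cells of scale $r$ centered in $U$.*

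*Proof.* By linear programming duality and the integrality of minimum-cost flows, $T(U,r)$ is the least cost of the following assignment. Each unit charge in $U$ is paired with an opposite one, or sent to the complement of $U$, or left alone. The first two options cost the distance, and the last costs $r$. Let $X$ be the set of charges left alone in an optimal assignment. Then $r|X|\le T(U,r)$.

Take $f$ admissible for $T(U,\ell r)$. Obtain $f_1$ by truncating it between $\pm(\ell r-\operatorname{dist}(\cdot,X))_+$, with $f_1=0$ if $X$ is empty. The difference $f-f_1$ has Lipschitz constant at most 2 and vanishes on $X$ and outside $U$. The assignment therefore gives $(f-f_1)\cdot D\le2T(U,r)$.

Let $f_2=\sum_\chi f_1(\text{center of }\chi)\,\chi$. Then $f_1-f_2$ has Lipschitz constant at most $C$, is bounded by $2r$, and vanishes outside $U'$. Hence, $(f_1-f_2)\cdot D\le CT(U',r)$.

Finally, $f_2$ has at most $C\ell^3|X|$ nonzero coefficients, each bounded by $\ell r$. Thus,

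$$f_2\cdot D\le\ell r\Big(C\ell^3|X|\sum_\chi(\chi\cdot D)^2\Big)^{1/2}\le r|X|+C\ell^5r\sum_\chi(\chi\cdot D)^2.$$

Adding the three bounds proves the lemma. ∎

We now prove (7). Suppose that $Z(0,1)>e^{-\lambda}$, and put $\eta_0=\lambda\ell^{-C_1}$. The function $Z$ increases with $\eta$ and decreases with $t$. By Lemma 2, $|\ln Z|\le\lambda$ on $[0,\eta_0]\times[\frac12,1]$. Averaging the two derivatives over this rectangle gives a point at which

$$\partial_\eta Z\le6\ell^{C_1}Z,\qquad -\partial_tZ\le12\lambda Z.\tag{11}$$

We work at this point and contradict the second inequality.

For fixed $\zeta$, the set $\mathcal C_\sigma$ is a convex polyhedron in $g$. Its constraints have pairwise nonparallel normals $D$. Let $\mu_\sigma(D)$ be the Gaussian surface measure of the face belonging to $D$, divided by $|\nabla_g\Omega(D)|=\|D\|_2/\ell$ and averaged over $\zeta$. Then

$$\partial_\eta Z=\sum_{\sigma,D}\mu_\sigma(D)[Q(D)+N(D)],\qquad -\partial_tZ=\omega\sum_\sigma\sum_{d\ \rm receptive}\mu_\sigma(d).\tag{12}$$

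Let $d$ reverse a dipole of $\mathcal P$ located at $x$. Define $h_d$ as $(1-\vartheta)$ times the Coulomb potential of $d$, plus

$$2\eta\sum_{m,r,\chi}\frac r{u_m}(\chi\cdot d)\chi.$$

Cut this function off smoothly so that it vanishes on $B(x,1/20)$ and is unchanged outside $B(x,1/10)$.

Suppose that $D$ leaves this dipole unchanged and $\sigma+D\in\mathcal S$. The far potential contributes at most $4pR^{-3}$ to the interaction of $D$ and $d$. Hence,

$$\Omega(D+d)\ge\Omega(D)+h_d\cdot D+\Omega(d)-\omega/2.\tag{13}$$

By (6), the term $(m,r)$ in $h_d$ is at most $Cp/r^2$. It varies on the scale $r$ and is supported within $5r\le5R$ of $x$. Therefore, $h_d$ is supported in $B(x,25R)$, and

$$|\nabla^ih_d(z)|\le p\ell\,(1+|z-x|)^{-2-i},\qquad i=0,1.$$

Split $h_d$ into smooth dyadic pieces $h_{d,m}$ supported in $B(x,2m)$. For any choice of signs, the function $|\mathcal P|^{-1}\sum_d\pm h_{d,m}$ has gradient at most $Cp\ell/u_m$ and modulus at most $Cp\ell m/u_m$.

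Apply Lemma 3 successively to the scales $r<m$, in decreasing order. This takes at most $n+1$ steps, stays within $U_m$, and ends with $T(U_m,1)\le\sum_{x_j\in U_m}|D_j|$. Summation over $m$ yields, for every $D$,

$$\frac1{|\mathcal P|}\sum_d|h_d\cdot D|\le p\ell^7[Q(D)+N(D)].\tag{14}$$

Now consider the probability that $g$ belongs to $\mathcal C_\sigma$ but $g+\ell h_d$ does not. Each line parallel to $h_d$ meets the polyhedron in an interval. The points in question fill a part of it of length at most $\ell\|h_d\|_2$.

On any interval, the standard Gaussian density is at most $C$ times the sum of its two endpoint values and the Gaussian measure of the interval. Integration over the lines and over $\zeta$ therefore bounds the probability by

$$C\sum_D\mu_\sigma(D)|h_d\cdot D|+C\ell\|h_d\|_2\,\mathbb P(\mathcal C_\sigma).$$

Average this over the dipoles and sum over $\sigma$. By (11), (12), (14), and $\|h_d\|_2\lesssim p$, the result is $\lesssim pZ$. For large $A$, it is less than $Z/40$. At least one twentieth of the dipoles are receptive, so

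$$\sum_\sigma\sum_{d\ \rm receptive}\mathbb P\big(g\text{ and }g+\ell h_d\text{ lie in }\mathcal C_\sigma\big)\ge|\mathcal P|Z/40.\tag{15}$$

On the event in (15), every $D$ that leaves the dipole $(j,j')$ unchanged satisfies its own constraint and also $\Omega(D)+h_d\cdot D\ge0$. These conditions do not involve $g_j$ or $g_{j'}$. We may therefore choose these two variables so that $\Omega(d)=t\omega$.

Since $t\ge\frac12$, (13) shows that all remaining constraints then hold as well. Thus, every such choice lies on the face belonging to $d$.

By (3), and because $\eta[Q(d)+N(d)]\le1/\ell$, the equation $\Omega(d)=t\omega$ requires only $|g_j-g_{j'}|\le C$. The conditional density of $\Omega(d)$ at this value is consequently at least $c$. Hence, $\mu_\sigma(d)$ is at least $c$ times the corresponding probability in (15). With (4) and (12), we obtain

$$-\partial_tZ\ge c\,\omega|\mathcal P|Z\ge cRp^4\ell^{-6}Z>12\lambda Z$$

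for large $A$ and $R$. This contradicts (11). It proves (7), hence (2), and the theorem. ∎

The scope of the result should be noted. The proof needs both kinds of disorder, although either may be arbitrarily weak. The pure models $\tau=0$ and $W=0$ simulated in [1,2] are not covered, and we prove no matching lower bound. The theorem concerns the true ground state, rather than states relaxed only by single-particle hops. The energy $E_*$ supplied by the proof is far below the range of present simulations. A power law may thus fit the data over an intermediate range, as argued in [6], but in this model it cannot be the asymptotic behavior.

[1] B. Surer, H. G. Katzgraber, G. T. Zimanyi, B. A. Allgood, and G. Blatter, Phys. Rev. Lett. **102**, 067205 (2009).

[2] A. Möbius and M. Richter, Phys. Rev. Lett. **105**, 039701 (2010).

[3] A. L. Efros and B. I. Shklovskii, J. Phys. C **8**, L49 (1975).

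[4] A. L. Efros, J. Phys. C **9**, 2021 (1976).

[5] S. D. Baranovskii, B. I. Shklovskii, and A. L. Efros, Sov. Phys. JETP **51**, 199 (1980).

[6] A. L. Efros, B. Skinner, and B. I. Shklovskii, arXiv:1105.1712.

[7] B. I. Shklovskii, arXiv:2403.19793.

[8] A. L. Efros, arXiv:cond-mat/0011093.

[9] M. Müller and S. Pankov, Phys. Rev. B **75**, 144201 (2007).

[10] L. A. Caffarelli, J. Fourier Anal. Appl. **4**, 383 (1998).

[11] L. Onsager, J. Phys. Chem. **43**, 189 (1939).

[12] T. Leblé and S. Serfaty, arXiv:1609.08088.

[13] D. Chafaï, A. Hardy, and M. Maïda, arXiv:1610.00980.
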